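\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}

\title[Profinite groups and exotic self-absorbing fields]{A Dixmier--Douady theory for profinite groups and exotic strongly self-absorbing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

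\begin{abstract}
We show that the expected classification of strongly self-absorbing $C^*$-algebras fails for continuous fields. Let $A\neq\C$ be strongly self-absorbing. If some prime is not invertible in $K_0(A)$, as for $A=\ZZ$ or $A=\OO_\infty$, then there are continuum many fields with fiber $A$ that are strongly self-absorbing over their base and nowhere locally trivial. They arise from a Dixmier--Douady theory for profinite groups $G$ of finite cohomological dimension. The actions of $G$ on $A\otimes\K$ that have finite Rokhlin dimension with commuting towers form a group, and we identify it with a generalized cohomology group of a compact classifying space of $G$. The UCT is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a continuous field of $C^*$-algebras is how much of it is determined by its fibers, and which invariants measure the rest. Dixmier and Douady answered it for fields of compact operators \cite{DD}. Dadarlat and Pennig \cite{DP} found that the answer persists when $\K$ is replaced by $A\otimes\K$ with $A$ strongly self-absorbing. Here a separable unital $C^*$-algebra $A$ is \emph{strongly self-absorbing} if the map $a\mapsto a\otimes1$ is approximately unitarily equivalent to an isomorphism $A\to A\otimes A$, see \cite{TW}. We start from the following two results.

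\begin{theorem}[\cite{DP}]\label{thm:DP1}
For a compact metrizable space $X$, the locally trivial fields over $X$ with fiber $A\otimes\K$ form a group under tensor product. It is the group $E^1_A(X)$ of a generalized cohomology theory.
\end{theorem}

\begin{theorem}[\cite{DW}]\label{thm:DP2}
If $X$ is also finite dimensional, then every separable unital continuous field over $X$ with fibers isomorphic to $A$ is trivial.
\end{theorem}

The scope of the theory depends on how many strongly self-absorbing algebras exist. The known ones are $\C$, the Jiang--Su algebra $\ZZ$, the UHF-algebras of infinite type, their tensor products with $\OO_\infty$, and $\OO_2$. Whether this list is complete is a well-known open problem \cite{TW,STW}. It is open even for subalgebras of UHF-algebras, see \cite[Section~6]{Wi2}.

The same problem can be posed over a base space. Call a separable unital nuclear continuous field $B$ \emph{strongly self-absorbing over $X$} if $b\mapsto b\otimes 1$ is approximately unitarily equivalent to a $C(X)$-linear isomorphism $B\to B\otimes_{C(X)}B$. If all fibers are isomorphic to $A$, the expected answer is $B\cong C(X)\otimes A$, and Theorem~\ref{thm:DP2} confirms this in finite dimensions. That theorem is known to fail over infinite dimensional spaces \cite{HRW,Da}, but those counterexamples do not even absorb their own fiber. We show that it still fails for fields that absorb their fiber and are strongly self-absorbing.

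Our fields are induced from group actions, and we begin by classifying the actions involved. In this paper \emph{finite Rokhlin dimension} always means finite Rokhlin dimension with commuting towers \cite{HWZ,Ga}. This is a restrictive form of freeness. No nontrivial finite group or compact Lie group has such an action on $\ZZ$ or on $\OO_\infty$ \cite{HP,Ga}. The situation is different for a metrizable profinite group $G$ of finite cohomological dimension. Examples are $\Z_p^n$, torsion-free compact $p$-adic Lie groups, free profinite groups of finite rank, and absolute Galois groups of $p$-adic fields. To such a group we attach a compact finite dimensional space $X_G$ whose \v Cech cohomology is the continuous cohomology of $G$. The counterpart of Theorem~\ref{thm:DP1} reads as follows.

\begin{thmA}
Let $G$ be a metrizable profinite group of finite cohomological dimension and let $A\neq\C$ be a strongly self-absorbing $C^*$-algebra. The cocycle conjugacy classes of actions of $G$ on $A\otimes\K$ with finite Rokhlin dimension form an abelian group under tensor product. This group is isomorphic to $E^1_A(X_G)$.
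\end{thmA}

The group $E^1_A(X_G)$ can be computed from the continuous cohomology of $G$. For $A=\ZZ$ and $G=\Z_p^n$ we obtain
\[
E^1_\ZZ(X_G)\cong\bigoplus_{k\geq1}H^{2k+1}(G,\Z)\cong(\Q_p/\Z_p)^{2^{n-1}-1},
\]
see Corollary~\ref{cor:Zpn}. Thus for $n\geq4$ there are invariants beyond the classical group $H^3(G,\Z)$. On $A$ itself there is exactly one action with finite Rokhlin dimension, up to conjugacy. The case $G=\Z_p$ leads to our second result.

\begin{thmB}
Let $A\neq\C$ be a strongly self-absorbing $C^*$-algebra and let $p$ be a prime that is not invertible in the ring $K_0(A)$. There are a compact connected metrizable space $X$, depending only on $p$, and separable unital continuous fields $B_a$, $a\in\Z_p$, over $X$ with the following properties.
\begin{enumerate}
\item[(i)] Each $B_a$ is strongly self-absorbing over $X$, has all fibers isomorphic to $A$, and satisfies $B_a\otimes A\cong B_a$.
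\item[(ii)] If $V\subset X$ is closed with nonempty interior and $a\neq b$, then there is no unital $C(V)$-linear $*$-homomorphism $B_b(V)\to B_a(V)$. In particular, the fields $B_a$ are pairwise non-isomorphic over $X$ and nowhere locally trivial.
\item[(iii)] Each $B_a\otimes M_{p^\infty}$ is trivial.
\end{enumerate}
\end{thmB}

The theorem applies to every algebra on the list above except $\C$, $\OO_2$, the universal UHF-algebra $M_\Q$, and $M_\Q\otimes\OO_\infty$. For $A=\ZZ$, part (iii) places all the $B_a$ inside $C(X)\otimes M_{p^\infty}$. So over a base space the list is incomplete even among subfields of a trivial UHF-field. Theorem~B does not settle the original problem, in which $X$ is a point. By Theorem~\ref{thm:DP2} our base must be infinite dimensional. We also do not know whether such examples exist with fiber $M_\Q$ or $M_\Q\otimes\OO_\infty$.

Let us indicate the origin of the ideas that we use. Izumi proposed to classify actions by bundles over a classifying space \cite{Iz}. For torsion-free discrete amenable groups acting on Kirchberg algebras this was achieved in \cite{Me,GS}. Equivariant versions of Theorem~\ref{thm:DP1} for compact groups are studied in \cite{EP,Ka}, and strongly self-absorbing actions of compact groups in \cite{IO}. Induced fields were used to analyze finite Rokhlin dimension by Gardella, Hirshberg and Santiago \cite{GHS}, and we rely on the absorption theorem of Gardella--Lupini \cite{GL} and Szab\'o \cite{Sz2}. Compact classifying spaces for $\Z_p$ go back to work on the Hilbert--Smith problem, see \cite{Wil}. The obstruction in Theorem~B comes from the fact that the augmentation ideal of $R(\Z_p)/p$ equals its own square. Ideals of this kind underlie Keller's counterexample to the smashing conjecture \cite{Ke}. That $K$-theory need not be determined fiberwise in infinite dimensions is familiar from \cite{Ta,Da}.

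\section{Compact classifying spaces and a model action}

\subsection{Strongly self-absorbing algebras and actions}
From now on $A\neq\C$ is a strongly self-absorbing $C^*$-algebra. A projection $e$ in a $C^*$-algebra $B\cong A\otimes\K$ will be called \emph{basic} if $eBe\cong A$. We gather the known results that we need in two statements.

\begin{theorem}\label{thm:ssa}
Let $X$ be a compact metrizable space.
\begin{enumerate}
\item[(a)] $A$ is simple and nuclear, the flip of $A\otimes A$ is approximately inner, and $A\cong A^{\otimes\infty}\cong A\otimes\ZZ$, see \cite{TW,Wi1}.
\item[(b)] $\operatorname{Aut}(A)$ is contractible, so locally trivial fields over $X$ with fiber $A$ are trivial \cite[Thm.~2.3]{DP}.
\item[(c)] The automorphisms of $A\otimes\K$ act transitively on the basic projections. An endomorphism that fixes a basic projection is homotopic to the identity \cite[Lemma~2.14, Thm.~2.5]{DP}.
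\item[(d)] Let $X$ be finite dimensional. A separable continuous field over $X$ with fibers isomorphic to $A\otimes\K$ is trivial if and only if it contains a projection that is basic in every fiber \cite[Thm.~4.2]{DP}.
\item[(e)] If $X=\varprojlim X_n$ with $X_n$ compact metrizable, then $E^1_A(X)=\varinjlim E^1_A(X_n)$ \cite[Rem.~3.10]{DP}.
\item[(f)] A $C(X)$-linear automorphism of $C(X)\otimes A\otimes\K$ that fixes the $K_0$-class of $1\otimes1\otimes e_{11}$ is approximately inner, by unitary multipliers \cite[Prop.~2.12(ii)]{DP}.
\end{enumerate}
\end{theorem}

Let $G$ be a compact metrizable group and let $\beta$ be an action of $G$ on a separable $C^*$-algebra $B$. Put $B_\infty=\ell^\infty(B)/c_0(B)$, and let $F(B)$ be the part of $(B_\infty\cap B')/\mathrm{Ann}(B)$ on which $G$ acts continuously. The action has \emph{finite Rokhlin dimension} if for some $r$ there are equivariant completely positive contractive order zero maps $\varphi_0,\dots,\varphi_r\colon C(G)\to F(B)$ with commuting ranges and $\sum\varphi_i(1)=1$. Order zero maps correspond to $*$-homomorphisms on cones. Hence this is the same as a unital equivariant $*$-homomorphism
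\begin{equation}\label{eq:rokhlin}
C(G^{*(r+1)})\longrightarrow F(B),
\end{equation}
where $G^{*(r+1)}$ is the join of $r+1$ copies of $G$. The property is invariant under cocycle conjugacy, and it passes from $\beta$ to $\beta\otimes\beta'$ for any action $\beta'$ on a separable nuclear $C^*$-algebra.

An action on $A$ is \emph{strongly self-absorbing} \cite{Sz1} if there are an equivariant isomorphism $\psi\colon A\to A\otimes A$ and invariant unitaries $u_k\in A\otimes A$ with $u_k\psi(a)u_k^*\to a\otimes1$ for all $a$. In \cite{Sz1} the unitaries are only approximately invariant. For compact groups this is equivalent, by averaging. We write $\cong$ for conjugacy and $\sim$ for cocycle conjugacy.

\begin{theorem}\label{thm:actions}
Let $G$ be a compact metrizable group.
\begin{enumerate}
\item[(a)] Let $\alpha$ be an action on $A$. If the flip of $A\otimes A$ is approximately implemented by invariant unitaries, then $\alpha^{\otimes\infty}$ is strongly self-absorbing \cite[Section~3]{Sz1}.
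\item[(b)] Let $\beta$ be an action with finite Rokhlin dimension on a separable $C^*$-algebra $B\cong B\otimes A$. Then $\beta\sim\beta\otimes\alpha$ for every strongly self-absorbing action $\alpha$ on $A$, see \cite{GL} and also \cite{Sz2}. If $B$ is unital, then $\beta\cong\beta\otimes\alpha$.
\item[(c)] Morita equivalent actions on separable stable $C^*$-algebras are cocycle conjugate \cite{Co,BGR}.
\end{enumerate}
\end{theorem}

The last sentence of (b) follows from the first. By \cite[Section~3]{Sz1} the cocycle can be chosen to be a uniform limit of coboundaries, hence cohomologous to a cocycle $w$ with $\|w_g-1\|\leq1/2$ for all $g$. Such a $w$ is the coboundary of the unitary part of $\int_Gw_g\,dg$.

\subsection{Induced fields}
Let $Y$ be a compact metrizable space with a free action of $G$. For a separable nuclear $G$-algebra $(B,\beta)$ put
\[
B_Y=C(Y,B)^G=\{s\in C(Y,B): s(gy)=\beta_g(s(y))\}.
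\]
By averaging, every equivariant function on a closed invariant subset of $Y$ extends to an element of $B_Y$. So $B_Y$ is a separable continuous field over $Y/G$, and evaluation at $y$ identifies its fiber at $Gy$ with $B$. The natural map
\begin{equation}\label{eq:tensor}
B_Y\otimes_{C(Y/G)}B'_Y\longrightarrow(B\otimes B')_Y
\end{equation}
is an isomorphism, because it is one on each fiber.

\begin{lemma}\label{lem:untwist}
Let $\alpha$ be an action of $G$ on $A$ and suppose that $Y/G$ is finite dimensional. Then there is a continuous map $\theta\colon Y\to\operatorname{Aut}(A)$ with $\theta_{gy}=\alpha_g\circ\theta_y$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:DP2} gives an isomorphism of fields $\Theta\colon C(Y/G)\otimes A\to A_Y$. Put $\theta_y(a)=\Theta(1\otimes a)(y)$.
\end{proof}

\subsection{The space $X_G$}\label{sec:XG}
Until the end of Section~\ref{sec:DD}, $G$ is a metrizable profinite group with $\cd(G)<\infty$, and $d=\max\{2,\cd(G)+1\}$. For every discrete $G$-module $M$ one has
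\begin{equation}\label{eq:vanish}
\varinjlim_N H^k(G/N,M^N)=H^k(G,M)=0\qquad(k>d),
\end{equation}
where $N$ runs over the open normal subgroups \cite[I.2.2, I.3.2]{Se}.

\begin{lemma}\label{lem:obstruction}
Let $T$ be a $(d-1)$-connected CW-complex on which $G$ acts through a finite quotient, and let $k\geq0$. For all sufficiently small open normal subgroups $N$, every free $G/N$-CW-complex of dimension at most $k$ admits an equivariant map to $T$.
\end{lemma}

\begin{proof}
For a finite group $H$ let $EH$ be the bar construction, a contractible free $H$-complex that is functorial in $H$. Every free $H$-complex of dimension at most $k$ maps equivariantly to the skeleton $EH^{(k)}$. So it suffices to find one finite quotient $H$ of $G$, through which the action on $T$ factors, and an equivariant map $EH^{(k)}\to T$.

For $k\leq d$ there is no obstruction. Suppose that such a map is given for some $k\geq d$. As $T$ is simply connected, $\pi_k(T)$ is an $H$-module, and the map has an obstruction class in $H^{k+1}(H,\pi_k(T))$, see \cite[II.3]{tD}. By \eqref{eq:vanish} its inflation to some larger finite quotient $H'$ is zero. This inflation is the obstruction class of the composite $EH'^{(k)}\to EH^{(k)}\to T$. After a modification on the $k$-cells, the composite therefore extends equivariantly to $EH'^{(k+1)}$.
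\end{proof}

For a finite group $H$, the join $H^{*(k+1)}$ is a free $H$-complex that is $k$-dimensional and $(k-1)$-connected. We choose open normal subgroups $N_1\supset N_2\supset\cdots$ with trivial intersection and put
\[
G_n=G/N_n,\qquad E_n=G_n^{*(d+1)}.
\]
By Lemma~\ref{lem:obstruction} we can choose them inductively so that there are equivariant maps $G_{n+1}^{*(2d+2)}\to E_n$. Let $f_n\colon E_{n+1}\to E_n$ be the restriction of such a map to the first $d+1$ factors of the join.

\begin{lemma}\label{lem:tower}
The maps $f_n\circ\pr_1$ and $f_n\circ\pr_2$ from $E_{n+1}\times E_{n+1}$ to $E_n$ are equivariantly homotopic. The map $f_n$ is null-homotopic when the actions are forgotten.
\end{lemma}

\begin{proof}
The source is a free $G_{n+1}$-complex of dimension $2d$, and $G_{n+1}^{*(2d+2)}$ is $2d$-connected. Hence the two projections are equivariantly homotopic as maps into this larger join. For the second statement restrict the homotopy to $E_{n+1}\times\{x\}$.
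\end{proof}

\begin{definition}
We put $E=\varprojlim(E_n,f_n)$ and $X_G=E/G=\varprojlim E_n/G_n$.
\end{definition}

The group $G$ acts freely on $E$, and $X_G$ is a compact connected metrizable space of dimension at most $d$. For an abelian group $R$ consider the Cartan--Leray spectral sequences $H^i(G_n,H^j(E_n,R))\Rightarrow H^{i+j}(E_n/G_n,R)$. By Lemma~\ref{lem:tower} only the row $j=0$ survives in the direct limit. Therefore
\begin{equation}\label{eq:cech}
\check H^*(X_G,R)\cong H^*(G,R).
\end{equation}
The space $X_G$ depends on our choices. Theorem~A will show that the group $E^1_A(X_G)$ does not.

\subsection{An action on the Jiang--Su algebra}
We now deform the maps $f_n$ so as to obtain a simple inductive limit. Let $\lambda$ be Lebesgue measure on $[0,1]$ and let $c=1/(2d+2)$.

\begin{lemma}\label{lem:spread}
There are an equivariant map $h_n\colon E_{n+1}\times[0,1]\to E_n$ with $h_n(\cdot,0)=f_n$ and a probability measure $\nu_n$ on $E_n$ of full support such that
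\[
h_n(x,\cdot)_*\lambda\geq c\,\nu_n\qquad\text{for all }x\in E_{n+1}.
\]
\end{lemma}

\begin{proof}
Choose a surjective path $\ell$ in the connected finite complex $E_n$ and put $\nu_n=|G_n|^{-1}\sum_{g\in G_n}(g\ell)_*\lambda$. This measure is invariant and has full support.

Let $t_0,\dots,t_d$ be the join coordinates of $E_{n+1}$. The sets $K_i=\{t_i\geq1/(d+1)\}$ cover $E_{n+1}$. Let $v_i$ be a vertex in the $i$-th copy of $G_{n+1}$. Define $r_i\colon E_{n+1}\to E_{n+1}$ by replacing $t_i$ with $\min\{1,(d+1)t_i\}$ and rescaling the other coordinates. This map is equivariantly homotopic to the identity and sends $K_i$ into the orbit $Gv_i$.

Choose a path $\ell_i$ in $E_n$ that starts at $f_n(v_i)$ and runs through each translate $g\ell$, linearly reparametrized, in time $3/(4|G_n|)$. Then $(g\ell_i)_*\lambda\geq\frac34\nu_n$ for all $g\in G$. The equivariant homotopy $(gv_i,t)\mapsto g\ell_i(t)$ of $f_n|_{Gv_i}$ extends to an equivariant homotopy $k^i_t\colon E_{n+1}\to E_n$ with $k^i_0=f_n$. Thus $t\mapsto k^i_t\circ r_i$ is a path of equivariant maps in the equivariant homotopy class of $f_n$. Its value at any $x\in K_i$ is a translate of $\ell_i$.

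Let $h_n$ start at $f_n$ and run through these $d+1$ paths, each in time $2/(3d+3)$. The remaining time is used for connecting homotopies. Every $x$ lies in some $K_i$, so $h_n(x,\cdot)_*\lambda\geq\frac{2}{3d+3}\cdot\frac34\,\nu_n=c\,\nu_n$.
\end{proof}

By \cite[Thm.~2.1]{Ro2} there is a unital embedding $\iota\colon C[0,1]\to\ZZ$ under which the trace of $\ZZ$ restricts to $\lambda$. Put $Z_n=C(E_n)\otimes\ZZ^{\otimes n}$, with the trivial action on $\ZZ^{\otimes n}$. Tensoring
\[
C(E_n)\xrightarrow{\ h_n^*\ }C(E_{n+1})\otimes C[0,1]\xrightarrow{\ \id\otimes\iota\ }C(E_{n+1})\otimes\ZZ
\]
with the identity of $\ZZ^{\otimes n}$ gives a unital equivariant map $\phi_n\colon Z_n\to Z_{n+1}$.

\begin{lemma}\label{lem:limit}
The $C^*$-algebra $Z=\varinjlim(Z_n,\phi_n)$ is isomorphic to $\ZZ$.
\end{lemma}

\begin{proof}
Each path $h_n(x,\cdot)$ is surjective. So for $0\neq z\in Z_n$ the function $\phi_n(z)$ vanishes at no point of $E_{n+1}$, and is therefore full in $Z_{n+1}$. Hence $Z$ is simple.

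The tracial states of $Z_n$ are the probability measures on $E_n$. By Lemma~\ref{lem:spread},
\[
\phi_n^*(\mu)=\int h_n(x,\cdot)_*\lambda\;d\mu(x)=c\,\nu_n+(1-c)P_n\mu
\]
for a Markov operator $P_n$. Thus $\phi_n^*$ contracts norm distances between tracial states by the factor $1-c$, and $Z$ has exactly one tracial state.

The map $\phi_n$ is homotopic to $f_n^*\otimes1\otimes\id$, and $f_n$ is null-homotopic. Hence $K_0(Z)=\Z[1]\cong\Z$ and $K_1(Z)=0$. Finally $Z$ is separable, nuclear and $\ZZ$-stable and satisfies the UCT, since these properties pass from the $Z_n$ to the limit. The classification of such algebras with a unique trace \cite{MS,TWW} gives $Z\cong\ZZ$.
\end{proof}

\begin{proposition}\label{prop:model}
There is an action $\gamma$ of $G$ on $\ZZ$ with finite Rokhlin dimension, together with unital equivariant $*$-homomorphisms $j_n\colon C(E_n)\to\ZZ$. When the actions are forgotten, each $j_n$ is homotopic to evaluation at any given point of $E_n$.
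\end{proposition}

\begin{proof}
Let $\gamma$ be the diagonal action on $Z^{\otimes\infty}\cong\ZZ$, and let $j_n$ be the canonical map from $C(E_n)\subset Z_n$ into the $n$-th tensor factor. The last statement follows from Lemma~\ref{lem:tower} and the connectedness of $E_n$.

Averaging over right translations by $N_n^{d+1}$ gives equivariant conditional expectations $Q_n\colon C(G^{*(d+1)})\to C(E_n)$ that converge pointwise to the identity. The unital equivariant maps $j_n\circ Q_n$ are thus asymptotically multiplicative and asymptotically central. They define a $*$-homomorphism as in \eqref{eq:rokhlin}.
\end{proof}

\section{The Dixmier--Douady class of an action}\label{sec:DD}

\subsection{Actions on $A$}

\begin{proposition}\label{prop:unique}
Every action of $G$ on $A$ with finite Rokhlin dimension is strongly self-absorbing and conjugate to $\gamma\otimes\id_A$.
\end{proposition}

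\begin{proof}
Let $\alpha$ be such an action and let $Y=G^{*(r+1)}$ be as in \eqref{eq:rokhlin}. The space $Y/G$ is an inverse limit of $r$-dimensional complexes, so Lemma~\ref{lem:untwist} provides a map $\theta$. Let $w_k\in A\otimes A$ be unitaries such that $\Ad w_k$ converges to the flip $\sigma$. Then $W_k(y)=(\theta_y\otimes\theta_y)(w_k)$ defines invariant unitaries in $C(Y)\otimes A\otimes A$. For $x\in A\otimes A$ the set $\{(\theta_y\otimes\theta_y)^{-1}(x):y\in Y\}$ is compact, and therefore $W_k(1\otimes x)W_k^*\to1\otimes\sigma(x)$.

The map \eqref{eq:rokhlin} gives a unital equivariant $*$-homomorphism $C(Y)\otimes A\otimes A\to(A\otimes A)_\infty$ that is the identity on $A\otimes A$. The image of $W_k$ is an invariant unitary. By averaging and dominated convergence it is represented by a sequence of invariant unitaries. So $\sigma$ is approximately implemented by invariant unitaries, and $\alpha^{\otimes\infty}$ is strongly self-absorbing by Theorem~\ref{thm:actions}(a).

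By Theorem~\ref{thm:actions}(b) we have $\alpha\cong\alpha\otimes\alpha^{\otimes\infty}\cong\alpha^{\otimes\infty}$, so $\alpha$ is strongly self-absorbing. The same holds for $\alpha'=\gamma\otimes\id_A$. Two more applications of Theorem~\ref{thm:actions}(b) give $\alpha\cong\alpha\otimes\alpha'\cong\alpha'$.
\end{proof}

In particular $\gamma$ is strongly self-absorbing. By Theorem~\ref{thm:actions}(b) and (c), every action $\beta$ on $A\otimes\K$ with finite Rokhlin dimension satisfies
\begin{equation}\label{eq:absorb}
\beta\sim\gamma\otimes\beta\qquad\text{and}\qquad\beta\sim\beta_0\otimes\beta,\quad\text{where }\beta_0=\gamma\otimes\id_{A\otimes\K}.
\end{equation}
The cocycle conjugacy classes of these actions therefore form an abelian monoid with neutral element $[\beta_0]$.

\subsection{The invariant}
Call a $*$-homomorphism between two copies of $A\otimes\K$ \emph{basic} if it maps some basic projection to a basic projection. By Theorem~\ref{thm:ssa}(c) it is then homotopic to an isomorphism. Homotopic projections are equivalent, so it maps all basic projections to basic projections.

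\begin{lemma}\label{lem:basic}
Let $C$ and $C'$ be locally trivial fields over $X_G$ with fiber $A\otimes\K$. If there is a $C(X_G)$-linear $*$-homomorphism $\varphi\colon C\to C'$ that is basic on every fiber, then $[C]=[C']$ in $E^1_A(X_G)$.
\end{lemma}

\begin{proof}
Let $C''$ represent $-[C]$. The trivial field $C\otimes_{C(X_G)}C''$ contains a projection that is basic in every fiber. The map $\varphi\otimes\id$ is basic on every fiber, so $C'\otimes_{C(X_G)}C''$ also contains such a projection. It is trivial by Theorem~\ref{thm:ssa}(d).
\end{proof}

\begin{lemma}\label{lem:fell}
Let $\beta$ be any action of $G$ on $B\cong A\otimes\K$. Then the field $B_E$ over $X_G$ is locally trivial.
\end{lemma}

\begin{proof}
Take a basic projection of $B$. For large $n$ its average over $N_n$ is close to it. Functional calculus then gives a basic projection $e$ that is fixed by $N_n$. Given $y\in E$, choose a closed neighborhood of its image in $E_n$ whose $G_n$-translates are pairwise disjoint, and let $W\subset E$ be the preimage. The formula $q(gw)=\beta_g(e)$, for $g\in G$ and $w\in W$, defines a continuous equivariant function on $GW$. It is a projection in the restriction of $B_E$ to the closed neighborhood $GW/G$ of $Gy$, and it is basic in every fiber. Now apply Theorem~\ref{thm:ssa}(d).
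\end{proof}

\begin{definition}
The \emph{Dixmier--Douady class} of $\beta$ is $\delta(\beta)=[B_E]\in E^1_A(X_G)$.
\end{definition}

\begin{lemma}\label{lem:additive}
The class $\delta(\beta)$ depends only on the cocycle conjugacy class of $\beta$. Moreover $\delta(\beta\otimes\beta')=\delta(\beta)+\delta(\beta')$ and $\delta(\gamma\otimes\beta)=\delta(\beta)$.
\end{lemma}

\begin{proof}
Additivity is \eqref{eq:tensor}. By Lemma~\ref{lem:basic}, two actions have the same class if they are intertwined by a basic $*$-homomorphism. This applies to the inclusion $B\to\ZZ\otimes B$. If $w$ is a $\beta$-cocycle, it also applies to the two corner embeddings of $B$ into $M_2(B)$ with the action $\Ad(\operatorname{diag}(1,w))\circ(\id\otimes\beta)$. These corners carry the actions $\beta$ and $\Ad w\circ\beta$.
\end{proof}

\subsection{Range and completeness of the invariant}

\begin{proposition}\label{prop:range}
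Every $\xi\in E^1_A(X_G)$ is the class of an action with finite Rokhlin dimension.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ssa}(e), $\xi$ is pulled back from a locally trivial bundle over some $E_m/G_m$. For $n\geq m$ let $\mathcal B_n$ be the pull-back of this bundle to $E_n$, so that $\mathcal B_{n+1}=f_n^*\mathcal B_n$. It is a $G$-equivariant bundle, and we denote its section algebra by $\Gamma_n$. After increasing $m$ by one, Lemma~\ref{lem:tower} allows us to assume two things. First, there is an equivariant isomorphism
\begin{equation}\label{eq:descent}
\pr_1^*\mathcal B_m\cong\pr_2^*\mathcal B_m\qquad\text{over }E_m\times E_m.
\end{equation}
Second, $\mathcal B_m$ is trivial when the action is forgotten.

\emph{Construction of the action.} The homotopy $h_n$ descends to the orbit spaces. By homotopy invariance of bundles there is an equivariant isomorphism $h_n^*\mathcal B_n\cong\mathcal B_{n+1}\times[0,1]$ that is the identity at $t=0$. So $h_n$ induces an equivariant map $\Gamma_n\to\Gamma_{n+1}\otimes C[0,1]$. Composing with $\iota$ as before, we obtain nondegenerate equivariant $*$-homomorphisms
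\[
\psi_n\colon\Gamma_n\otimes\ZZ^{\otimes n}\to\Gamma_{n+1}\otimes\ZZ^{\otimes(n+1)}.
\]
Let $(B,\beta)$ be the inductive limit and let $\mu\colon\Gamma_m\to B$ be the canonical map.

\emph{Identification of $B$.} Forget the actions, trivialize $\mathcal B_m$, and pull this trivialization back along the maps $f_n$. Then $\Gamma_n\otimes\ZZ^{\otimes n}=Z_n\otimes A\otimes\K$. The map $\Gamma_n\to\Gamma_{n+1}\otimes C[0,1]$ becomes $h_n^*\otimes\id$ followed by an automorphism of the trivial field over $E_{n+1}\times[0,1]$. This automorphism is the identity at $t=0$, so it is approximately inner by Theorem~\ref{thm:ssa}(f). Thus $\psi_n$ is approximately unitarily equivalent to $\phi_n\otimes\id_{A\otimes\K}$. Elliott's intertwining argument \cite[Section~2.3]{Ro1} and Lemma~\ref{lem:limit} give
\[
B\cong Z\otimes A\otimes\K\cong A\otimes\K.
\]
Under the first isomorphism $\mu$ is approximately unitarily equivalent to the canonical map $C(E_m)\otimes A\otimes\K\to Z\otimes A\otimes\K$, which is homotopic to a point evaluation. Hence $\mu(q)$ is basic for every projection $q\in\Gamma_m$ that is basic in each fiber.

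\emph{Computation of the class.} Using \eqref{eq:descent} we form the equivariant map
\[
\Gamma_m\to\Gamma(\pr_1^*\mathcal B_m)\cong\Gamma(\pr_2^*\mathcal B_m)=C(E_m)\otimes\Gamma_m\xrightarrow{\ \id\otimes\mu\ }C(E_m)\otimes B.
\]
It is $C(E_m)$-linear. At a point $x$, a basic projection of $(\mathcal B_m)_x$ is first sent to a projection of $\Gamma_m$ that is basic in each fiber, and then to a basic projection of $B$. Pull this bundle map back to $E$ and pass to invariant sections. We get a map from a field of class $\xi$ to $B_E$ that is basic on every fiber. So $\delta(\beta)=\xi$ by Lemma~\ref{lem:basic}. The action $\gamma\otimes\beta$ has the same class and finite Rokhlin dimension.
\end{proof}

\begin{proposition}\label{prop:kernel}
If $\beta$ has finite Rokhlin dimension and $\delta(\beta)=0$, then $\beta\sim\beta_0$.
\end{proposition}

\begin{proof}
The trivial field $B_E$ contains a projection that is basic in every fiber. Since $G$ is compact, $B_E=\varinjlim\,(C(E_n)\otimes B)^G$. Up to equivalence, this projection therefore comes from an invariant projection $q\in C(E_n)\otimes B$, and $q(x)$ is basic for some $x\in E_n$. The projection $e=(j_n\otimes\id)(q)\in\ZZ\otimes B$ is invariant under $\gamma\otimes\beta$. It is homotopic to $1\otimes q(x)$, so it is basic.

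Let $\alpha$ be the restriction of $\gamma\otimes\beta$ to the full corner $e(\ZZ\otimes B)e\cong A$. By \eqref{eq:absorb} and Theorem~\ref{thm:actions}(c) we have $\beta\sim\gamma\otimes\beta\sim\alpha\otimes\id_\K$. Tensoring with $\gamma$ once more gives $\beta\sim\gamma\otimes\alpha\otimes\id_\K$. Finally $\gamma\otimes\alpha\cong\gamma\otimes\id_A$ by Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:additive} and Proposition~\ref{prop:range}, $\delta$ is a surjective homomorphism from our monoid to the group $E^1_A(X_G)$. Suppose that $\delta(\beta)=\delta(\beta')$, and choose $\beta''$ of class $-\delta(\beta)$. By Proposition~\ref{prop:kernel} both $\beta\otimes\beta''$ and $\beta''\otimes\beta'$ are cocycle conjugate to $\beta_0$. Hence $\beta\sim\beta\otimes\beta''\otimes\beta'\sim\beta'$.
\end{proof}

\begin{corollary}
Two arbitrary actions $\beta,\beta'$ of $G$ on $A\otimes\K$ satisfy $\gamma\otimes\beta\sim\gamma\otimes\beta'$ if and only if $\delta(\beta)=\delta(\beta')$.
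\end{corollary}

\begin{proof}
Combine Theorem~A with Lemma~\ref{lem:additive}.
\end{proof}

\begin{corollary}\label{cor:Zpn}
For $n\geq1$, the cocycle conjugacy classes of actions of $G=\Z_p^n$ on $\ZZ\otimes\K$ with finite Rokhlin dimension form a group isomorphic to
\[
\bigoplus_{k\geq1}H^{2k+1}(G,\Z)\cong(\Q_p/\Z_p)^{2^{n-1}-1}.
\]
\end{corollary}

\begin{proof}
The coefficients of $E^*_\ZZ$ are $\Z$ in degrees $-2,-4,\dots$ and zero otherwise \cite[Thm.~2.18]{DP}. Take the direct limit of the Atiyah--Hirzebruch spectral sequences of the $d$-dimensional complexes $E_m/G_m$. By \eqref{eq:cech} each nonzero row of its $E_2$-page is $H^*(G,\Z)$. We have $H^1(G,\Z)=0$ and
\[
H^i(G,\Z)\cong H^{i-1}(G,\Q/\Z)\cong(\Q_p/\Z_p)^{\binom n{i-1}}\qquad(i\geq2).
\]
No differential leaves column zero, since the complexes are connected. Each differential is annihilated by a positive integer that does not depend on the complex \cite{Ar}, so it vanishes on divisible groups. By induction on the page, all differentials vanish. The extensions split because the groups involved are divisible. It remains to note that $\sum_{k\geq1}\binom n{2k}=2^{n-1}-1$.
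\end{proof}

\section{Exotic strongly self-absorbing fields}

Fix a prime $p$ that is not invertible in $K_0(A)$. In this section $\gamma$ is the action of $\Z_p$ on $\ZZ$ given by Proposition~\ref{prop:model}. Since $\cd(\Z_p)=1$, it is constructed with $d=2$.

Let $\chi_n(s)=\exp(2\pi is/p^n)$ for $s\in\Z_p$. Let $S_n$ be the unit sphere of $\C^{p^n}$, on which $\Z_p$ acts by multiplication with $\chi_n$. The diagonal action on $S=\prod_{n\geq1}S_n$ is free. We put
\[
G=\Z_p\times\Z_p,\qquad Y=S\times S,\qquad X=Y/G.
\]
For $a\in\Z_p$ define $\pi_a\colon G\to\Z_p$ by $\pi_a(s,t)=t-as$.

\begin{definition}
Let $B_a=(\ZZ\otimes A)_Y$ be the field over $X$ induced by the action $(\gamma\circ\pi_a)\otimes\id_A$.
\end{definition}

We will tell these fields apart by the line bundles $L_\chi=Y\times_G\C_\chi$ over $X$, where $\chi$ is a character of $G$. Let $V\subset X$ be closed, with preimage $\tilde V\subset Y$. We write $x_\chi\in K_0(B_a(V))$ for the image of $[L_\chi]-1\in K^0(V)$. A unital $C(V)$-linear $*$-homomorphism $B_b(V)\to B_a(V)$ sends $x_\chi$ to $x_\chi$. The action on $\tilde V$ is free, so the inclusion of the fixed point algebra induces an isomorphism
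\begin{equation}\label{eq:GJ}
K_0(B_a(V))\cong K_0^G(C(\tilde V)\otimes\ZZ\otimes A),
\end{equation}
see \cite[Chapter~7]{Ph}. It takes $x_\chi$ to $(\chi-1)[1]$.

\begin{lemma}\label{lem:divisible}
If $\chi=\eta\circ\pi_b$ for a character $\eta$ of $\Z_p$, then $x_\chi\in p\,K_0(B_b(V))$.
\end{lemma}

\begin{proof}
The dual group of $\Z_p$ is divisible. So there is a character $\zeta$ with $\zeta^{p^2}=\eta$, and
\[
\eta-1\equiv(\zeta-1)^{p^2}\mod p\,R(\Z_p).
\]
Consider the complexes $E_n$ of Section~\ref{sec:XG} for the group $\Z_p$, and choose $n$ so large that $\zeta$ factors through $\Z_p/N_n$. This finite group acts freely on $E_n$. Thus $\zeta-1$ defines a class of rank zero in the $K$-theory of the two-dimensional complex $E_n/\Z_p$, and the cube of that class is zero. Since $p^2\geq3$, the image of $\eta-1$ in $K^0_{\Z_p}(E_n)$ is divisible by $p$. Applying $j_n$, we see that $(\eta-1)[1]$ is divisible by $p$ in $K_0^{\Z_p}(\ZZ)$. Now pull back along $\pi_b$, map $\ZZ$ into $C(\tilde V)\otimes\ZZ\otimes A$, and use \eqref{eq:GJ}.
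\end{proof}

The dimensions of the spheres $S_n$ were chosen so that the base space creates no such divisibility.

\begin{lemma}\label{lem:indivisible}
Let $V\subset X$ be closed with nonempty interior and let $a\in\Z_p$. There is $m\geq0$ with the following property. If a character $\chi$ of $G$ is nontrivial on
\[
H=\{(s,as):s\in p^m\Z_p\},
\]
then $x_\chi\notin p\,K_0(B_a(V))$.
\end{lemma}

\begin{proof}
For some $m$, the set $\tilde V$ contains a set $W$ obtained by fixing the first $m$ coordinates in both copies of $S$. The group $H$ acts trivially on those coordinates. So $W$ is $H$-invariant, and as an $H$-space it is a countable product of unit spheres $S(U_i)$. Each representation $U_i$ is a sum of $p^n$ copies of a character $\omega$ with $\omega^{p^n}=1$, where $n$ and $\omega$ depend on $i$. Its $K$-theoretic Euler class therefore satisfies
\[
e(U_i)=(1-\omega)^{p^n}\equiv1-\omega^{p^n}=0\mod p\,R(H).
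\]

For a compact $H$-space $T$ put $k(T)=K_0^H(C(T)\otimes\ZZ\otimes A\otimes\OO_{p+1})$, with the trivial action on the last three factors. This group is annihilated by $p$, because $KK(\OO_{p+1},\OO_{p+1})\cong\Z/p$. Equivariant Bott periodicity gives the exact Gysin sequence
\[
k(T)\xrightarrow{\ e(U_i)\ }k(T)\longrightarrow k(T\times S(U_i)).
\]
The first map is zero, so the second is injective. By induction and continuity of $K$-theory, the map
\[
k(\mathrm{pt})=R(H)\otimes K_0(A\otimes\OO_{p+1})\longrightarrow k(W)
\]
is injective. By the K\"unneth formula, $K_0(A)/p$ embeds in $K_0(A\otimes\OO_{p+1})$. Since $p$ is not invertible in $K_0(A)$, the class $[1]$ is nonzero there. As $R(H)$ is free on the characters of $H$, it follows that $(\chi|_H-1)[1]\neq0$ in $k(W)$.

The group $H$ lies in the kernel of $\pi_a$, so it acts trivially on $\ZZ\otimes A$ in the definition of $B_a$. Start from \eqref{eq:GJ}, restrict to $H$ and to $W$, and tensor with the unit of $\OO_{p+1}$. This gives a homomorphism $K_0(B_a(V))\to k(W)$. It annihilates multiples of $p$ and sends $x_\chi$ to $(\chi|_H-1)[1]\neq0$.
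\end{proof}

\begin{proof}[Proof of Theorem B]
(i) The fibers of $B_a$ are $\ZZ\otimes A\cong A$, and $B_a=\ZZ_Y\otimes A$ absorbs $A$. Write $D=\ZZ\otimes A$. By Proposition~\ref{prop:unique} there are a $\Z_p$-equivariant isomorphism $\psi\colon D\to D\otimes D$ and invariant unitaries $u_k$ with $u_k\psi(z)u_k^*\to z\otimes1$ for $z\in D$. Applying $\psi$ pointwise and using \eqref{eq:tensor}, we obtain a $C(X)$-linear isomorphism
\[
\Psi\colon B_a\to(D\otimes D)_Y=B_a\otimes_{C(X)}B_a.
\]
The constant functions $u_k$ belong to $(D\otimes D)_Y$. Every $s\in B_a$ has compact range, so $u_k\Psi(s)u_k^*\to s\otimes1$ in norm.

(ii) Let $H$ be the subgroup given by Lemma~\ref{lem:indivisible} for $V$ and $a$. Since $b\neq a$, the group $\pi_b(H)=(a-b)p^m\Z_p$ is nonzero. Choose a character $\eta$ of $\Z_p$ that is nontrivial on it, and put $\chi=\eta\circ\pi_b$. Then $x_\chi$ is divisible by $p$ in $K_0(B_b(V))$ by Lemma~\ref{lem:divisible}, but not in $K_0(B_a(V))$ by Lemma~\ref{lem:indivisible}. So there is no unital $C(V)$-linear $*$-homomorphism $B_b(V)\to B_a(V)$. The trivial field $C(V)\otimes A$ does admit such a map to $B_a(V)$. Hence $B_b(V)$ is not trivial.

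(iii) Let $\Z_p$ act on $M_{p^n}$ by conjugation with the regular representation of $\Z/p^n$, and trivially on $M_{p^\infty}$. Consider the product action $\rho$ on
\[
\bigotimes_{n\geq1}(M_{p^n}\otimes M_{p^\infty})\cong M_{p^\infty}.
\]
The diagonal embeddings $C(\Z/p^n)\to M_{p^n}$ are equivariant. As in the proof of Proposition~\ref{prop:model}, they give a map \eqref{eq:rokhlin} with $r=0$. So $\rho\cong\gamma\otimes\id_{M_{p^\infty}}$ by Proposition~\ref{prop:unique}. It follows that $\ZZ_Y\otimes M_{p^\infty}$ is the infinite tensor product over $C(X)$ of the fields $(M_{p^n}\otimes M_{p^\infty})_Y$. Each of these is associated with a finite covering of $X$, hence locally trivial, hence trivial by Theorem~\ref{thm:ssa}(b). Their tensor product is therefore trivial, and so is $B_a\otimes M_{p^\infty}$.
\end{proof}

\end{document}
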